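\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dv}{div}

\title[Symmetry of hypersurfaces without analyticity]{Symmetry of hypersurfaces with symmetric boundary: a short proof without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a hypersurface in $\R^{n+1}$ with a boundary component that lies in a sphere and is invariant, together with its contact angle, under a compact connected group of rotations. Ma, Qian, Wu and Zhang proved that the symmetry passes to the interior if $\Sigma$ is minimal, has constant mean curvature, has constant higher order mean curvature and an elliptic point, or is of Helfrich type. We give a short proof of their theorem under the original hypotheses. It uses textbook regularity theory for second order equations and one uniqueness statement, which we prove with the divergence theorem. The same statement shows that connected Helfrich-type hypersurfaces with boundary have constant mean curvature, so the fourth order case needs no separate theory.
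\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A solution of a geometric boundary value problem may have less symmetry than its boundary. Positive results are known for area minimizers, beginning with Lawson \cite{Lawson}, and in situations where Alexandrov reflection applies, as in Schoen \cite{Schoen}. Another approach is to require that the tangent planes along the boundary be symmetric too. In this way Palmer and P\'ampano \cite[Proposition 5.1]{PP} obtained rotational symmetry for surfaces of constant mean curvature (CMC) in $\R^3$ with a circular boundary component.

Ma, Qian, Wu and Zhang \cite{MQWZ} extended this to all dimensions, all compact connected groups of rotations and four classes of hypersurfaces. They continue the hypersurface analytically across its boundary by Morrey's theorems \cite{Morrey}, and then apply the Cauchy--Kovalevskaya theorem to Cauchy problems of orders two and four. This suggests the following question.

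\begin{problem}\label{P1}
Can the four cases be treated by one elementary argument, without real analyticity?
\end{problem}

We show that they can. Below, $n\ge2$ and $X:\Sigma^n\to\R^{n+1}$ is a connected oriented embedded hypersurface with boundary, identified with its image. Its unit normal is $\nu$, its outward unit conormal is $\mathfrak n$, and its second fundamental form is $A$. We write $\kappa=(\kappa_1,\dots,\kappa_n)$ for the eigenvalues of $-d\nu$ and $\sigma_r$ for the $r$-th elementary symmetric polynomial, and put $H_r=\binom nr^{-1}\sigma_r(\kappa)$ and $H=H_1$. The statement requires two definitions from \cite{MQWZ}.

\begin{definition}
Let $\Gamma$ be a component of $\partial\Sigma$ contained in the sphere $S^n(R)$ about the origin, with unit normal field $N$ in $S^n(R)$. The \emph{contact angle} $\theta\in[0,2\pi)$ along $\Gamma$ is given by
\begin{equation}\label{angle}
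\nu=\cos\theta\,\frac XR+\sin\theta\,N,\qquad
\mathfrak n=-\sin\theta\,\frac XR+\cos\theta\,N .
\end{equation}
\end{definition}

\begin{definition}
$\Sigma$ is of \emph{Helfrich type} if, for some constant $c$,
\begin{equation}\label{EL}
\begin{gathered}
\Delta_\Sigma H+(H+c)\Big[|A|^2-\frac{n^2}{2}(H+c)H\Big]=0\quad\text{in }\Sigma,\\
H=-c,\qquad \partial_{\mathfrak n}H=0\quad\text{on }\partial\Sigma .
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{MQWZ}}]\label{main}
Let $G\subset SO(n+1)$ be a compact connected Lie subgroup. Suppose that some component $\Gamma$ of $\partial\Sigma$ is a $G$-invariant real analytic submanifold of $S^n(R)$ with $G$-invariant contact angle. Suppose also that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\Sigma$ is $C^1$ and minimal;
\item[\rm(ii)] $\Sigma$ is $C^1$ and has constant mean curvature;
\item[\rm(iii)] $\Sigma$ is $C^2$, $H_r$ is a positive constant for some $r>1$, and $\Sigma$ has an interior elliptic point;
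\item[\rm(iv)] $\Sigma$ is $C^{4,\alpha}$ and of Helfrich type.
\end{itemize}
Then $\Int\Sigma$ is locally $G$-invariant.\footnote{See Definition \ref{defloc}.}

If moreover the induced metric is complete and $\partial\Sigma$ is $G$-invariant, then $\Sigma$ is $G$-invariant.
\end{theorem}

In (i) and (ii) the equation is understood weakly. An elliptic point is one at which the $\kappa_i$ are all positive or all negative.

The proof applies one fact twice: a $C^2$ solution of a second order elliptic differential inequality vanishes if it has zero Cauchy data on a piece of the boundary (Theorem \ref{UC}). Applied to $H+c$, it shows that (iv) is a special case of (ii). Applied to $\Phi=\langle\phi X,\nu\rangle$, for $\phi$ in the Lie algebra $\mathcal G$ of $G$, it settles (i)--(iii) together.

\begin{remark}
Compared with \cite{MQWZ}, there are four savings.
\begin{itemize}
\item[(a)] We only need $\Sigma$ to be $C^3$ up to $\Gamma$. Morrey's interior and boundary analyticity theorems and the Cauchy--Kovalevskaya theorem are not used.
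\item[(b)] The fourth order argument disappears, including its regularity theorem, its linearization and its four boundary conditions.
\item[(c)] An inequality for $\Phi$ suffices, so we need neither second variation formulas nor Newton transformations.
\item[(d)] The Cauchy data of $\Phi$ are found in the single line \eqref{data}, without moving frames.
\end{itemize}
Apart from calculus, we quote only the standard facts listed in Section \ref{facts}.
\end{remark}

\begin{remark}
The proof gives more than is stated. The group need not be compact, and $\Gamma$ may be any smooth invariant open piece of $\partial\Sigma$ along which $\nu$ is equivariant, whether or not it lies in a sphere (Theorem \ref{local}).
\end{remark}

\begin{remark}
The idea of a Cauchy problem for $\Phi$ comes from \cite{PP,MQWZ}. Santos \cite[Lemma 2.1]{Santos} combines it with an appeal to unique continuation in the case of smooth free boundary minimal submanifolds of the ball, and Seo \cite[Theorem 1.4]{Seo} uses Bj\"orling's uniqueness theorem for free boundary minimal surfaces. These results do not cover other contact angles, the low regularity in (i), or (ii)--(iv). For axially symmetric surfaces in $\R^3$, the identity $H\equiv-c$ was deduced from zero Cauchy data in \cite[Proposition 2.2]{PP}, by means of analyticity.

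Theorem \ref{UC} is classical \cite{Aronszajn,AKS}. Our proof of it is a reduced form of Almgren's frequency method as developed by Garofalo and Lin \cite{GL}. What we contribute is the reduction of the whole of Theorem \ref{main} to this one statement.
\end{remark}

Section \ref{sec2} discusses invariance and states the uniqueness theorem. Section \ref{sec3} establishes $C^3$ regularity up to the boundary. Cases (i)--(iii) are proved in Section \ref{sec4}, and case (iv) in Section \ref{sec5}. Appendix \ref{secA} contains the proof of the uniqueness theorem.

\section{Preliminaries}\label{sec2}

\subsection{Local and global invariance}

\begin{definition}\label{defloc}
$\Int\Sigma$ is \emph{locally $G$-invariant} if $gp\in\Int\Sigma$ for all $(g,p)$ in some neighborhood of $\{\mathrm{id}\}\times\Int\Sigma$ in $G\times\Int\Sigma$.
\end{definition}

The integral curves of the vector field $\phi X$ are the curves $s\mapsto e^{s\phi}p$. Hence a smooth $\Int\Sigma$ is locally $G$-invariant exactly when $\phi X$ is tangent to it for every $\phi\in\mathcal G$. The passage to global invariance is the usual one, as in \cite[Proposition 2.4]{MQWZ}.

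\begin{proposition}\label{global}
Let $G\subset SO(n+1)$ be a connected Lie subgroup. If $\Sigma$ is complete, $\Int\Sigma$ is locally $G$-invariant and $\partial\Sigma$ is $G$-invariant, then $\Sigma$ is $G$-invariant.
\end{proposition}

\begin{proof}
Let $p\in\Int\Sigma$ and $\phi\in\mathcal G$. The set of $s$ with $e^{s\phi}p\in\Int\Sigma$ is open. Suppose that it contains $[0,b)$, where $0<b<\infty$. The corresponding arc has length $b|\phi p|$, so $e^{b\phi}p\in\Sigma$ by completeness. This point is not in the invariant set $\partial\Sigma$, because $p$ is not. So the set contains $b$, and therefore all $s\ge0$. Finally, the elements $e^{\phi}$ generate $G$.
\end{proof}

\subsection{Elliptic inequalities}

Subscripts on functions denote partial derivatives, and repeated indices are summed.

\begin{definition}
Let $M$ be a $C^2$ manifold, possibly with boundary. A function $f\in C^2(M)$ \emph{satisfies an elliptic inequality} if every point of $M$ has a chart in which
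\begin{equation}\label{ineq}
|a^{ij}f_{ij}|\le C\,(|f|+|Df|)
\end{equation}
for some constant $C$ and some symmetric positive definite matrix function $a=(a^{ij})$ of class $C^1$.
\end{definition}

Locally, \eqref{ineq} keeps its form under a $C^2$ change of coordinates and under multiplication of $f$ by a positive $C^2$ function.

\begin{theorem}\label{UC}
Let $M$ be connected and let $f\in C^2(M)$ satisfy an elliptic inequality. If $f$ and $df$ vanish at every point of a nonempty open subset of $\partial M$, then $f\equiv0$.
\end{theorem}

The proof, in Appendix \ref{secA}, is independent of the rest of the paper.

\section{Regularity of hypersurfaces in \texorpdfstring{$\R^{n+1}$}{Euclidean space}}\label{sec3}

In cases (i)--(iii), $\sigma_r(\kappa)$ is constant, where $r=1$ in (i) and (ii). Near any of its points, $\Sigma$ is the graph of a function $u$ over the tangent hyperplane, with $\nu=(-Du,1)/W$ and $W=\sqrt{1+|Du|^2}$. The $\kappa_i$ are the eigenvalues of $W^{-1}P\,(D^2u)\,P$, where $P=(\mathrm{Id}+Du\otimes Du)^{-1/2}$. So $u$ solves an equation
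\begin{equation}\label{graph}
F(Du,D^2u):=\sigma_r(\kappa)=\mathrm{const}
\end{equation}
with $F$ smooth. Put $F^{ij}=\partial F/\partial u_{ij}$ and $F^i=\partial F/\partial u_i$. The equation is \emph{elliptic along $u$}, meaning that $(F^{ij})$ is positive definite, whenever all $\partial\sigma_r/\partial\kappa_i$ are positive. For $r=1$ it reads $\dv(Du/W)=\mathrm{const}$, and in (i) and (ii) we assume that $u$ is a weak solution of this equation.

\subsection{Standard facts}\label{facts}

Fix $\beta\in(0,1)$. H\"older conditions are meant locally.

\begin{itemize}
\item[(F1)] \emph{G\aa rding's cone.} All $\partial\sigma_r/\partial\kappa_i$ are positive on the component of $\{\sigma_r>0\}\subset\R^n$ that contains the positive orthant. See \cite{Garding} and \cite[Section 1]{CNS}.

\item[(F2)] \emph{Interior smoothness.} A $C^1$ weak solution of $\dv(Du/W)=\mathrm{const}$ in an open set is $C^2$, by \cite[Theorems 8.24 and 8.32]{GT} applied to difference quotients. A $C^2$ solution of a smooth second order equation that is elliptic along it is $C^\infty$ in the interior \cite[Lemma 17.16]{GT}.

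\item[(F3)] \emph{Linear boundary regularity.} Let $B^+$ be an open half ball with flat boundary part $T\subset\{x_n=0\}$. Let $v\in C^1(B^+\cup T)\cap C^2(B^+)$ solve $a^{ij}v_{ij}=b$ in $B^+$, with $v|_T$ smooth and $(a^{ij})$ positive definite on $B^+\cup T$.
\begin{itemize}
\item[(a)] If $a^{ij},b\in C^0(B^+\cup T)$, then $v\in C^{1,\beta}(B^+\cup T)$.
\item[(b)] If $a^{ij},b\in C^{0,\beta}(B^+\cup T)$, then $v\in C^{2,\beta}(B^+\cup T)$.
\end{itemize}
\end{itemize}

Part (b) is \cite[Lemma 6.18]{GT}. Part (a) is the $W^{2,p}$ theory in local form. Indeed, subtract from $v$ a smooth extension of $v|_T$ and multiply by a cutoff function. The result vanishes on the boundary of a smooth subdomain of $B^+$, and $a^{ij}\partial_i\partial_j$ maps it to a bounded function, since $v$ is $C^1$ up to $T$. By existence and uniqueness for the Dirichlet problem \cite[Theorems 9.15 and 9.5]{GT}, it lies in $W^{2,p}$ for all $p<\infty$, and hence in $C^{1,\beta}$.

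\subsection{Three derivatives up to the boundary}

The next proof is the classical bootstrap by tangential differentiation.

\begin{proposition}\label{reg}
Let $\Sigma$ satisfy {\rm(i)}, {\rm(ii)} or {\rm(iii)}, and let $U$ be an open subset of $\partial\Sigma$ that is a $C^\infty$ submanifold of $\R^{n+1}$. After reversing $\nu$ if necessary, \eqref{graph} is elliptic at every point of $\Sigma$. Moreover, $\Int\Sigma$ is $C^\infty$ and $\Int\Sigma\cup U$ is $C^3$.
\end{proposition}

\begin{proof}
Ellipticity is clear for $r=1$. In case (iii) we may assume that all $\kappa_i>0$ at the elliptic point, since otherwise $r$ is even and we can reverse $\nu$. As $\Sigma$ is connected and $\sigma_r(\kappa)$ is a positive constant, $\kappa$ stays in the component described in (F1), also on $\partial\Sigma$. This gives ellipticity, and (F2) gives interior smoothness.

Near a point of $U$, the projection of $U$ to the tangent hyperplane is a smooth hypersurface on which $u$ is smooth. Flatten it by a smooth change of variables. Then $u$ is defined on $B^+\cup T$, has smooth values on $T$, and solves a smooth equation $\tilde F(x,Du,D^2u)=0$ that is elliptic along $u$.

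If $r=1$, this equation has the form $a^{ij}(x,Du)u_{ij}=b(x,Du)$. So (F3a), followed by (F3b), gives $u\in C^{2,\beta}(B^+\cup T)$. Thus $u\in C^2(B^+\cup T)$ in all three cases.

For $k<n$, the function $u_k$ has smooth values on $T$ and satisfies
\begin{equation}\label{diff}
\tilde F^{ij}(u_k)_{ij}=-\tilde F_{x_k}-\tilde F^iu_{ik}\quad\text{in }B^+.
\end{equation}
The coefficients and the right side are smooth functions of $(x,Du,D^2u)$. By (F3a), $u_{ij}$ is $C^{0,\beta}$ up to $T$ for $(i,j)\ne(n,n)$. Since $\tilde F^{nn}>0$ and $D^2u$ is continuous, the implicit function theorem expresses $u_{nn}$ locally as a smooth function of $x$, $Du$ and these $u_{ij}$. Hence $u\in C^{2,\beta}(B^+\cup T)$. Now (F3b) applies to \eqref{diff}, and the same reasoning gives $u\in C^{3,\beta}(B^+\cup T)$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

We first treat a single infinitesimal rotation and a piece of the boundary.

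\begin{theorem}\label{local}
Let $\Sigma$ satisfy {\rm(i)}, {\rm(ii)} or {\rm(iii)}, let $U$ be a nonempty $C^\infty$ open piece of $\partial\Sigma$, and let $\phi\in\mathfrak{so}(n+1)$. Suppose that for each $p\in U$ and all small $|s|$,
\begin{equation}\label{equiv}
e^{s\phi}p\in U\qquad\text{and}\qquad\nu(e^{s\phi}p)=e^{s\phi}\nu(p).
\end{equation}
Then $\phi X$ is everywhere tangent to $\Sigma$.
\end{theorem}

\begin{proof}
Reversing $\nu$ does not affect \eqref{equiv}. By Proposition \ref{reg}, $\Phi=\langle\phi X,\nu\rangle$ is a $C^2$ function on the connected $C^3$ manifold $M=\Int\Sigma\cup U$. We check the hypotheses of Theorem \ref{UC}.

\emph{The inequality.} Write $M$, near any of its points, as the graph of $u$. Near an interior point of this graph and for small $|s|$, the rotated hypersurface $e^{s\phi}\Sigma$ is the graph of a function $u^s$, which is smooth in $(s,x)$ and also solves \eqref{graph}. With $\pi$ the projection to the first $n$ coordinates, we have $(e^{s\phi}X)_{n+1}=u^s(\pi e^{s\phi}X)$. Differentiating this identity and \eqref{graph} at $s=0$ gives
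\[
w:=\partial_su^s|_{s=0}=\langle\phi X,(-Du,1)\rangle=W\Phi,
\qquad F^{ij}w_{ij}+F^iw_i=0 .
\]
The coefficients are $C^1$ up to $U$, and the equation for $W\Phi$ holds there by continuity. Since $W$ is positive and $C^2$, $\Phi$ satisfies an elliptic inequality on $M$.

\emph{The Cauchy data.} Let $p\in U$. Differentiating \eqref{equiv} at $s=0$ gives $\phi p\in T_pU$ and $d\nu(\phi p)=\phi\nu$. In particular $\Phi(p)=0$. Since $\phi$ is skew and $d\nu$ is symmetric, every $\xi\in T_p\Sigma$ satisfies
\begin{equation}\label{data}
d\Phi(\xi)=\langle\phi\xi,\nu\rangle+\langle\phi p,d\nu(\xi)\rangle
=\langle\xi,\,d\nu(\phi p)-\phi\nu\rangle=0 .
\end{equation}

Theorem \ref{UC} now gives $\Phi\equiv0$ on $M$, and so on $\Sigma$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases {\rm(i)--(iii)}]
Each $g\in G$ preserves $S^n(R)$ and $\Gamma$, so $N(gp)=\pm gN(p)$ for $p\in\Gamma$. The sign is $+$ because $G$ is connected. Since $\theta(gp)=\theta(p)$, \eqref{angle} gives $\nu(gp)=g\nu(p)$. Thus Theorem \ref{local} applies with $U=\Gamma$ to every $\phi\in\mathcal G$, and $\Int\Sigma$ is locally $G$-invariant. The last assertion follows from Proposition \ref{global}.
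\end{proof}

\section{Symmetry of Helfrich-type hypersurfaces}\label{sec5}

The boundary conditions in \eqref{EL} force the mean curvature to be constant. This requires neither symmetry nor regularity theory.

\begin{proposition}\label{helfrich}
A connected $C^4$ hypersurface with nonempty boundary satisfies \eqref{EL} if and only if $H\equiv-c$.
\end{proposition}

\begin{proof}
Assume \eqref{EL} and put $f=H+c\in C^2(\Sigma)$. Then $\Delta_\Sigma f+qf=0$, where $q=|A|^2-\frac{n^2}2(H+c)H$ is continuous. The induced metric is $C^3$, so $f$ satisfies an elliptic inequality. The boundary conditions say that $f$ and $df$ vanish on $\partial\Sigma$. By Theorem \ref{UC}, $f\equiv0$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case {\rm(iv)}]
By Proposition \ref{helfrich}, $\Sigma$ belongs to case (i) or (ii).
\end{proof}

\appendix

\section{Uniqueness for the Cauchy problem}\label{secA}

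We prove Theorem \ref{UC} by the frequency method (cf.\ \cite{GL}). The radii of our spheres stay away from zero. For this reason the coefficients need no normalization, and rough bounds suffice for all error terms. We write $B_\rho=\{x\in\R^n:|x|<\rho\}$.

\begin{lemma}\label{ball}
Let $f$ be $C^2$ and satisfy \eqref{ineq} in a neighborhood of $\overline{B_1}$. If $f=0$ on $B_1$, then $f=0$ on $B_{1+\delta}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $1\le\rho\le1+\delta$ with $\delta$ small. The constants $C$, and those in $O(\cdot)$, may change from line to line but do not depend on $\rho$ or $\delta$. Put
\[
\omega=\frac{x}{|x|},\qquad \mu=\langle a\omega,\omega\rangle,\qquad
Z=\frac{a\omega}{\mu},\qquad Q=\langle aDf,Df\rangle,
\]
and write $Zf=\langle Z,Df\rangle$. Then $\langle Z,\omega\rangle=1$ and $\langle aDf,\omega\rangle=\mu Zf$. Define functions of $\rho$ by
\[
h=\int_{\partial B_\rho}\mu f^2,\quad
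I=\int_{\partial B_\rho}\mu f\,Zf,\quad
J=\int_{\partial B_\rho}\mu(Zf)^2,\quad
E=\int_{B_\rho}Q .
\]
Since $f=0$ on $B_1$, integration along rays and the Cauchy--Schwarz inequality give
\begin{equation}\label{poincare}
\int_{B_\rho}f^2\le C\delta^2E .
\end{equation}
As $a$ is $C^1$, \eqref{ineq} gives $\dv(aDf)=O(|f|+|Df|)$. Therefore
\begin{align*}
\dv(f^2a\omega)&=2\mu f\,Zf+O(f^2),\\
\dv(f\,aDf)&=Q+O(f^2+|f||Df|),\\
\dv\big(QZ-2(Zf)\,aDf\big)&=O(f^2+|Df|^2).
\end{align*}
The last line is Rellich's identity: the two terms $2Z^ka^{ij}f_if_{jk}$ cancel. The fluxes of these three vector fields through $\partial B_\rho$ are $h$, $I$ and $E'-2J$. We apply the divergence theorem on $B_\rho$, use \eqref{poincare}, and also differentiate the first two resulting identities in $\rho$. This gives
\begin{align}
h&=O(E), & h'&=2I+O(h),\label{A1}\\
I&=(1+O(\delta))E, & I'&=E'+O\big(h+\sqrt{hE'}\big),\label{A2}\\
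E'&=2J+O(E).\label{A3}
\end{align}
Fix $\delta$ so small that $E\le2I$. Then $h\le CI$, and \eqref{A2} and \eqref{A3} yield
\begin{equation}\label{A4}
I'\ge2J-CI-C\sqrt{hJ}.
\end{equation}

Suppose that $h(\rho_1)>0$ for some $\rho_1\le1+\delta$, and let $\rho_0\ge1$ be the largest zero of $h$ below $\rho_1$. On $(\rho_0,\rho_1]$ both $h$ and $I$ are positive, and $K:=J-I^2/h\ge0$ by the Cauchy--Schwarz inequality. Hence
\[
C\sqrt{hJ}=C\sqrt{I^2+hK}\le CI+C\sqrt{hK}\le CI+2K+\tfrac18C^2h .
\]
Inserting this in \eqref{A4} and using $h\le CI$, we get $I'\ge2I^2/h-CI$. Together with \eqref{A1}, this gives
\[
\Big(\log\frac Ih\Big)'=\frac{I'}{I}-\frac{h'}{h}\ge-C .
\]
So $I/h\le e^{C\delta}I(\rho_1)/h(\rho_1)$ on $(\rho_0,\rho_1]$. Then $(\log h)'=2I/h+O(1)$ is bounded on this interval, which contradicts $h(\rho_0)=0$. Thus $h\equiv0$ on $[1,1+\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UC}]
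We first claim that, on a connected manifold without boundary, a solution of an elliptic inequality that vanishes on a nonempty open set vanishes identically. If not, the interior $\Omega$ of its zero set has a boundary point. In a chart around that point, choose a point of $\Omega$ very close to it and take the largest open ball in $\Omega$ with this center. The ball has compact closure in the chart. After a translation and a dilation, Lemma \ref{ball} shows that a larger concentric ball lies in $\Omega$. This contradiction proves the claim.

It remains to extend $f$ by zero across the boundary, a standard device (see, e.g., \cite[Lemma 2.3]{Li}). Take a half ball chart $B^+\cup T$ in which \eqref{ineq} holds and $f=|Df|=0$ on $T$. Tangential differentiation gives $f_{ij}=0$ on $T$ for $(i,j)\ne(n,n)$. Then \eqref{ineq} gives $f_{nn}=0$ on $T$, because $a^{nn}>0$. So the extension of $f$ by zero to the full ball is $C^2$. It satisfies \eqref{ineq} for any symmetric $C^1$ extension of $a$, and such an extension is positive definite once the ball is shrunk. By the claim, $f$ vanishes on this ball. By the claim applied to $\Int M$, it vanishes on $M$.
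\end{proof}

\end{document}
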